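\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Derived Torelli theorem for noncommutative rational surfaces}
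\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify iterated blowups of noncommutative Hirzebruch surfaces up to derived equivalence. The number of blowups is arbitrary, and the anticanonical curve may be singular, reducible or non-reduced. The derived category determines the abelian category of coherent sheaves, except for the noncommutative Sakai surfaces of Painlev\'e theory. For those, the $\SL_2(\bZ)$-action constructed by Rains accounts for all Fourier--Mukai partners. The proof deforms an equivalence over the moduli stack of surfaces, turns it into an isomorphism in codimension one, and extends this isomorphism by purity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{noncommutative rational surface} $X$ is an abelian category $\coh X$ obtained from a noncommutative Hirzebruch surface \cite{VdB12} by $m\ge0$ blowups in the sense of \cite{VdB01}. Together with the noncommutative planes, these are the standard models for the rational part of Artin's conjectural classification \cite{Art}. We call $X$ \emph{strict} if the Hirzebruch surface is not commutative. Every $X$ has a canonical class $K$ with $K^2=8-m$, a class $\delta\in K_0(X)$ of a point, and a commutative anticanonical curve $Q$.

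Mori, Okawa and Ueda \cite{MOU} studied the case $m=0$. They asked how much of the surface can be recovered from a quiver with relations describing $D(X)=D^b\coh X$, and proved that the two moduli stacks are birational. Behind this lies the question of whether the category $D(X)$ alone determines $X$.

For commutative surfaces the answer is due to Bondal--Orlov \cite{BO}, Bridgeland--Maciocia \cite{BM} and Kawamata \cite{Kaw}: a rational surface has no other Fourier--Mukai partner unless it is relatively minimal elliptic. Rains \cite{R16,R19} found that this exception becomes much larger in the noncommutative setting. Call $X$ a \emph{Sakai surface}, after \cite{Sak}, if $K\cdot C=0$ for every component $C$ of $Q$. For such a surface and any primitive vector $v$ of
\[
 \Lambda=\bZ[\cO_Q]+\bZ\delta\subset K_0(X),
\]
his action of $\SL_2(\bZ)$ gives a Sakai surface $X_v$ and an equivalence $D(X)\simeq D(X_v)$ sending $v$ to $\delta$. Our main result is that there are no other partners.

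\begin{theorem}\label{th:main}
Let $X$ and $X'$ be noncommutative rational surfaces with $X$ strict, and let $\Phi\colon D(X')\to D(X)$ be an equivalence.
\begin{enumerate}
\item If $X'$ is not a Sakai surface, then $\coh X\simeq\coh X'$.
\item If $X'$ is a Sakai surface, then $v=\Phi^{-1}(\delta)$ is a primitive vector of $\Lambda$, and $\coh X\simeq\coh X'_v$.
\end{enumerate}
\end{theorem}

It follows from a more precise statement, which also determines the action of equivalences on Grothendieck groups.

\begin{theorem}\label{th:precise}
In the situation of Theorem \ref{th:main}, suppose that $\Phi(\delta)=\delta$. Then there are an equivalence $F\colon\coh X'\to\coh X$ and a composite $T$ of twists along spherical sheaves on $X$ such that $\Phi$ and $T\circ F$ agree on $K_0(X')$.
\end{theorem}

The closest earlier work is \cite{R16}. It treats surfaces whose curve $Q$ is smooth, and describes all their derived equivalences when $K^2>0$ or a certain root system is finite. Theorem \ref{th:main} needs none of these hypotheses. Smoothness is the serious restriction. It excludes the blowups of quantum planes, where $Q$ is a cycle of rational curves, and the surfaces built from differential operators on $\bP^1$, where $Q$ is not reduced. It also excludes the surfaces of all Painlev\'e equations other than the elliptic one. In general $\pm K$ is far from ample, and $\Phi$ need not send points to points, so the method of \cite{BO} does not apply.

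We use the moduli stack instead. In Section \ref{sc:moduli} we show that $\Phi$ identifies the versal deformations of $X$ and $X'$, and that $Q$ is smooth or irreducible nodal outside codimension two. The inputs are the gluing theorem and the classification of sheaf bimodules in \cite{MOU}. In Section \ref{sc:general} we analyse the generic fibre, and deduce that $\Phi$ acts on the N\'eron--Severi lattice through a Weyl group. Not every element of this group is realized on the special fibre, the obstruction being the components of $Q$ of positive canonical degree. We control these in Section \ref{sc:positive} by passing to a point of codimension two. In Section \ref{sc:proof} we reduce to the case where $\Phi$ is numerically trivial. The two versal families are then isomorphic in codimension one, and hence everywhere.

The passage from the generic to the special fibre is modelled on the Torelli theorem for K3 surfaces \cite{BR}. The use of spectral sequences to bound cohomology sheaves goes back to \cite{KO,IU}. For smooth $Q$ the results of Section \ref{sc:general} are essentially due to Rains \cite{R16}, and we include short proofs in the form that we need.

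We do not determine the autoequivalences acting trivially on $K_0$, and we do not treat ruled surfaces over curves of positive genus. Artin's conjecture itself is not addressed.

\section*{Notation and conventions}
The base field $\bfk$ is algebraically closed of characteristic zero. We also apply our statements over algebraically closed extensions of $\bfk$. Triangulated categories and functors are dg enhanced. For a family $\cX$, the symbol $D(\cX)$ denotes the category of perfect complexes. An equivalence $\coh X'\simeq\coh X$ is not required to preserve the structure sheaf. We write $\varphi$ for the maps induced by $\Phi$ on lattices.

\section{Recapitulation on noncommutative rational surfaces}\label{sc:recap}

This section states the known results that we use. They are labelled (R1)--(R7). The monograph \cite{R25} gives a unified account of the material from \cite{R16,R19}.

\subsection{Marked surfaces}
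Let $\cE$ be a locally free sheaf bimodule of rank $2$ on $\bP^1$. It is the direct image of a sheaf $\cU$ on its scheme-theoretic support $W\subset\bP^1\times\bP^1$, whose projections we denote by $u$ and $v$. After a twist we may assume that $\chi(\cE)$ is $2$ or $1$, and we call these cases \emph{even} and \emph{odd}.

Let $X_0$ be the noncommutative $\bP^1$-bundle of $\cE$. It is strict if $W$ has bidegree $(2,2)$, and then we put $Q_0=\bP_W(\cU)$. Otherwise $X_0$ is commutative and $Q_0$ is any anticanonical divisor. Inductively, let $X_j$ be the blowup of $X_{j-1}$ at a point $x_j\in Q_{j-1}$. It contains the curve $Q_j=\bP_{Q_{j-1}}(I_{x_j})$. We put $X=X_m$ and $Q=Q_m$, and call $(\cE,x_1,\dots,x_m)$ a \emph{marking} of $X$.

\begin{enumerate}
\item[(R1)] (\cite[\S5]{MOU}, \cite{VdB01}, \cite[\S\S4, 6]{R19}) The category $\coh X$ is noetherian. The category $D(X_0)$ is the gluing of two copies of $D(\bP^1)$ along the kernel $\cE$, and $D(X_j)$ is the gluing of $D(X_{j-1})$ and $D(\bfk)$ along $\cO_{x_j}$. All of this holds in families over a noetherian ring, and the curves $Q_j$ then form flat families.
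\end{enumerate}

Thus $D(X)$ has a \emph{standard} full exceptional collection. It consists of four line bundles $E_1,E_2,E_3,E_4=\cO_X$ from $X_0$ and one sheaf for each blowup.

\subsection{The anticanonical curve and numerical invariants}

\begin{enumerate}
\item[(R2)] (\cite[\S4]{R19}) There is an autoequivalence $\theta$ of $\coh X$ such that $\theta[2]$ is a Serre functor, and a natural transformation $t\colon\theta\to\mathrm{id}$. The sheaves on which $t$ vanishes are the image of a full embedding $i_*\colon\coh Q\to\coh X$. Its derived left adjoint $i^*$ takes values in perfect complexes and fits into triangles $\theta E\xrightarrow{t}E\to i_*i^*E$.

\item[(R3)] (\cite[\S7]{R19}) The group $K_0(X)$, with its Euler form $\chi$ and the action of $\theta$, is that of a commutative Hirzebruch surface of the same parity blown up $m$ times. In particular, a class $M$ of rank zero has an image $c_1(M)$ in the hyperbolic lattice $\NS(X)=\ker(\operatorname{rank})/\bZ\delta$, and for classes of rank zero
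\[
 \chi(M,N)=-c_1(M)\cdot c_1(N),\qquad \theta M-M=(K\cdot c_1(M))\,\delta .
\]
A non-zero sheaf has a non-zero class. A sheaf of class $n\delta$ has length $n$, and is called $0$-dimensional.

\item[(R4)] (\cite[\S\S5, 6]{R19}) The curve $Q$ is isomorphic to an anticanonical divisor on a commutative marked surface $Y$, compatibly with the classes of its components. The element $q=\det i^*\delta\in\Pic^0(Q)$ is non-trivial if and only if $X$ is strict. The surface $X$ is constructed from $(Y,Q,q)$, and the construction works in families. The functor $\theta$ acts on $\coh Q$ by an automorphism of $Q$ and a twist by a line bundle. If $Q$ is integral, this automorphism is the translation by $q^{\pm1}$.
\end{enumerate}

If $Q$ is not integral, then each of its components $C$ is a smooth rational curve, so that $C^2+K\cdot C=-2$.

We call a strict surface \emph{good} if $Q$ is smooth or irreducible nodal. This means that $W$ is such a curve, that $\cU$ is invertible, and that the $x_j$ are smooth points. Then $Q=W$, and the standard collection restricts to
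\begin{equation}\label{eq:restriction}
 v^*\cO(-2)\otimes\cU^{-1},\quad v^*\cO(-1)\otimes\cU^{-1},\quad u^*\cO(-1),\quad \cO_Q,\quad \cO_{x_1},\dots,\cO_{x_m}
\end{equation}
(cf.\ \cite[\S5.3]{MOU}). Hence a good marked surface, or a family of them, is equivalent to the curve $Q$ together with these line bundles and points.

\subsection{Effective classes and known equivalences}
For an even marking, $\NS(X)$ has a basis $s,f,e_1,\dots,e_m$ whose non-zero products are $s\cdot f=1$ and $e_j^2=-1$, and $K=-2s-2f+\sum e_j$. The \emph{simple roots} are
\[
 s-f,\qquad f-e_1-e_2\ \ (m\ge2),\qquad e_j-e_{j+1}\ \ (1\le j<m).
\]
The reflections $r_\alpha(D)=D+(D\cdot\alpha)\alpha$ in them generate a Coxeter group $\cW$. The \emph{open chamber} is the set of real classes which are positive on all simple roots. Its points have trivial stabilizers in $\cW$. For an odd marking with $m=0$ there are no simple roots, and $\cW=1$.

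A class in $\NS(X)$ is \emph{effective} if it is $c_1$ of a sheaf of rank zero. Effective classes stay effective under specialization, by taking flat limits. A non-zero sheaf of rank zero is \emph{irreducible} if it has no non-zero $0$-dimensional subsheaf and all its proper quotients are $0$-dimensional.

\begin{enumerate}
\item[(R5)] (\cite[\S\S7, 9]{R19}) The classes $f$, $e_j$ and $f-e_1$ are effective, and $f$ is non-negative on effective classes. For $N\gg1\gg\varepsilon_1\gg\dots\gg\varepsilon_m>0$, the class $s+Nf-\sum\varepsilon_je_j$ is positive on all non-zero effective classes.
\end{enumerate}

We call a positive integral multiple of such a class a \emph{polarization} if it lies in $\NS(X)$. A polarization has positive square and lies in the open chamber. Its existence implies that every sheaf of rank zero has a finite filtration with irreducible or $0$-dimensional factors.

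\begin{enumerate}
\item[(R6)] (\cite[\S\S8, 9]{R19}) Each of the following operations gives a new marking of the category $\coh X$ and preserves $\delta$.
\begin{itemize}
\item For $D\in\NS(X)$, the twist by $D$. It acts on $K_0$ as tensoring by $\cO(D)$ does in the commutative case.
\item For $m\ge1$, the elementary transformation. It changes the parity.
\item For a simple root $\alpha$ which is not effective, the reflection in $\alpha$. It acts on $\NS$ by $r_\alpha$.
\end{itemize}

\item[(R7)] (\cite[\S5]{R19}, \cite[\S12.3]{R25}) For a Sakai surface $X$ and a primitive $v\in\Lambda$, there are a Sakai surface $X_v$ and an equivalence $D(X)\simeq D(X_v)$ sending $v$ to $\delta$. If $Q$ is smooth, then $X_v$ has the same curve $Q$ and the parameter $(\det i^*v)^{\pm1}$.
\end{enumerate}

From now on all markings are even when $m\ge1$. For two marked surfaces with the same $m$ and the same parity, we identify the Grothendieck groups by means of the standard collections.

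\section{Moduli stack of marked surfaces}\label{sc:moduli}

\subsection{Strata of small codimension}
Let $\cM_0$ be the open substack of strict surfaces, with a fixed value of $\chi(\cE)$, in the stack $\cM_{\mathrm{sh}}$ of \cite[\S4.3]{MOU}. Thus it parametrizes sheaf bimodules modulo scalar automorphisms and the action of $(\PGL_2)^2$. Let $\cM_j\to\cM_{j-1}$ be the universal curve $Q_{j-1}$. Then $\cM_m$ is the stack of strict marked surfaces.

\begin{proposition}\label{pr:strata}
The stack $\cM_m$ has affine diagonal and pure dimension $m+3$. The surfaces which are not good form a closed substack of codimension at least two. At each point of codimension two, $Q$ is either integral or a cycle of two smooth rational curves.
\end{proposition}

\begin{proof}
The scheme of isomorphisms between two flat families of coherent sheaves on $\bP^1\times\bP^1$ is affine over the base, and so is its quotient by the free action of $\mathbb{G}_m$. The group $(\PGL_2)^2$ is affine, and matching the points $x_j$ is a closed condition. Hence the diagonal is affine.

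One has $\chi(\cE,\cE)=-8$ by \cite[\S4.2]{MOU}, so every component of $\cM_0$ has dimension at least $8+1-6=3$. We compare this with the classification in \cite[\S3]{MOU}. The curves $W$ of Kodaira types $I_0$, $I_1$, $II$, $I_2$, $III$ form families of dimensions $8,7,6,6,5$. On each of them the invertible sheaves $\cU$ have one modulus, and the non-invertible ones have none.

The non-reduced curves $W$ form a family of dimension $3$. On such a curve, $\cU$ is determined by a line bundle $\cL$ and an effective divisor of some degree $d$ on $W_{\mathrm{red}}\simeq\bP^1$, so it depends on at most $d+1$ parameters. It is an extension of $\cL|_{W_{\mathrm{red}}}(-d)$ by $\cL|_{W_{\mathrm{red}}}(-2)$, so its automorphism group modulo scalars has dimension at least $d-1$. These strata therefore have dimension at most $3+2-6<0$.

The strata of $\cM_0$ of positive dimension are thus the following.
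\[
\begin{array}{c|c|c|c}
 W&\cU&Q_0&\text{dimension}\\ \hline
 I_0&\text{invertible}&I_0&3\\
 I_1&\text{invertible}&I_1&2\\
 II&\text{invertible}&II&1\\
 I_2&\text{invertible}&I_2&1\\
 I_1&\text{not invertible}&I_2&1
\end{array}
\]
This proves the case $m=0$.

The morphism $\cM_j\to\cM_{j-1}$ is flat of relative dimension one, and $Q_j=Q_{j-1}$ if $x_j$ is a smooth point. The only further stratum of codimension at most two is the one where $Q_{j-1}$ is of type $I_1$ and $x_j$ is its node. It has codimension two, and $Q_j$ is of type $I_2$ on it.
\end{proof}

\begin{lemma}\label{lm:component}
Let $X$ be strict and let $C$ be a smooth rational component of $Q$. Then $X$ is a specialization of a point of codimension two of $\cM_m$ whose curve is of type $I_2$ and has a component of class $C$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}_l$ be the open part of the relative Hilbert scheme of $Q_l$ over $\cM_l$ which parametrizes smooth rational curves. It has finite fibres over $\cM_l$, and its image contains no surface with integral curve. By Proposition \ref{pr:strata}, it suffices to show that $\mathcal{H}_m$ has dimension at least $\dim\cM_m-2$ at $(X,C)$.

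Let $C_l$ be the image of $C$ in $Q_l$, and let $j$ be the least index for which $C_j$ is a smooth rational curve. We first prove the bound for $(X_j,C_j)$. Embed $Q_j$ in a commutative surface as in (R4). The ideal $I$ of $C_j$ in $Q_j$ has the periodic resolution
\[
 \cdots\to\cO_{Q_j}(-Q_j-C_j)\to\cO_{Q_j}(-Q_j)\to\cO_{Q_j}(-C_j)\to I\to0 .
\]
Hence the tangent space $\Hom(I,\cO_{C_j})$ and the obstruction space $\Ext^1_{Q_j}(I,\cO_{C_j})$ are $\mathbb{H}^0$ and $\mathbb{H}^1$ of the complex
\[
 \cO_{C_j}(C_j)\to\cO_{C_j}(Q_j)
\]
given by the equation of $Q_j-C_j$. This complex has Euler characteristic $C_j^2+K\cdot C_j=-2$. Its $\mathbb{H}^2$ vanishes if $C_j$ has multiplicity one in $Q_j$, and also if $K\cdot C_j\le1$. In either case the bound follows.

If $j\ge1$, then $C_j$ is the exceptional curve or the strict transform of an integral curve $Q_{j-1}$, so one of the two cases applies. If $j=0$, the only remaining possibility is that $C_0$ is the negative section of a Hirzebruch surface $\Sigma_n$ and is a double component of $Q_0$. The residual curve $Q_0-C_0$ then moves in the very ample system $|C_0+(n+2)f|$, and $q$ deforms with it because the relative Picard scheme is smooth. By (R4), the pair $(X_0,C_0)$ is a specialization of pairs in which $C_0$ has multiplicity one. So the bound holds at $(X_0,C_0)$ too.

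Finally we pass from $l$ to $l+1$. If $x_{l+1}\in C_l$, let the point move on the universal curve over $\mathcal{H}_l$. Otherwise let it move on the complement of this curve in $Q_l$. In both cases the dimension increases by one, and the strict transforms of the curves form a flat family.
\end{proof}

\subsection{Deformation of equivalences}

\begin{proposition}\label{pr:deformation}
Let $X$ be a strict marked surface, and let $R$ be a reduced complete noetherian local $\bfk$-algebra with residue field $\bfk$. Let $\mathcal{D}$ be a smooth and proper $R$-linear category with special fibre $D(X)$. Then there are a deformation $\cX\in\cM_m(R)$ of $X$ and an equivalence $D(\cX)\simeq\mathcal{D}$ whose special fibre fixes each member of the standard collection. The family $\cX$ is unique up to isomorphism.
\end{proposition}

\begin{proof}
An exceptional object has no obstructions and no first order deformations, so it lifts uniquely to $\mathcal{D}$ by the representability theorem of \cite{TV}. By Nakayama's lemma, the lifts of the standard collection form a full exceptional collection over $R$.

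The lifts of $(E_1,E_2)$ and of $(E_3,E_4)$ generate two copies of $D(\bP^1_R)$, with coordinates unique up to $(\PGL_2)^2$. Their gluing is given by a perfect complex on $\bP^1_R\times_R\bP^1_R$ \cite{Toe}, which restricts to $\cE$. It is therefore a flat family of locally free sheaf bimodules. This defines $\cX_0$, whose fibres are strict because strictness is an open condition.

Suppose that $\cX_{j-1}$ has been constructed. The next exceptional object is glued to $D(\cX_{j-1})$ along a deformation $P$ of $\cO_{x_j}$, which is a flat family of sheaves of class $\delta$. Each geometric fibre of $P$ is a simple object, so $t$ is zero or invertible on it. It is not invertible, since $\det i^*\delta\ne0$ by (R4). As $P$ is flat and $R$ is reduced, $t$ vanishes on $P$. Thus $P$ is a flat family of sheaves of length one on $Q_{j-1}$, that is, the structure sheaf of a section. We blow up this section and apply (R1).

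All the data were read off from the lifted collection, which proves uniqueness.
\end{proof}

\begin{corollary}\label{cr:versal}
Let $\Phi\colon D(X')\to D(X)$ be an equivalence between strict marked surfaces. Then there are a reduced complete local ring $R$, deformations $\cX$ of $X$ and $\cX'$ of $X'$ over $R$, and an equivalence $\Phi_R\colon D(\cX')\to D(\cX)$ such that
\begin{itemize}
\item $\Phi_R$ acts as $\varphi$ on the Grothendieck group of every fibre, and
\item both $\cX$ and $\cX'$ are miniversal for the reduced moduli stacks.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\cX/R$ and $\cX'/R'$ be miniversal for the reduced stacks. Applying Proposition \ref{pr:deformation} to $D(\cX)$ and $X'$ gives a morphism $g\colon\Spec R\to\Spec R'$ and an equivalence $\Phi_R\colon D(g^*\cX')\to D(\cX)$. The inverse of its special fibre gives, in the same way, a morphism $g'$ in the opposite direction. Uniqueness shows that $(g'g)^*\cX\simeq\cX$ and $(gg')^*\cX'\simeq\cX'$. By miniversality, $g'g$ and $gg'$ are bijective on tangent spaces, and hence are automorphisms. So $g$ is an isomorphism.
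\end{proof}

In particular, Proposition \ref{pr:strata} describes the fibres of both families at all points of codimension at most two of $\Spec R$.

\section{Equivalences between good surfaces}\label{sc:general}

In Sections \ref{sc:general} and \ref{sc:positive}, the surfaces $X$ and $X'$ are strict, and $\Phi\colon D(X')\to D(X)$ is an equivalence with $\varphi(\delta)=\delta$. It commutes with $\theta$ and preserves the rank $\chi(-,\delta)$. It therefore induces an isometry of N\'eron--Severi lattices which preserves $K$. In particular, $X$ and $X'$ have the same $m$ and the same parity.

We will use the spectral sequence
\begin{equation}\label{eq:ss}
 E_2^{p,j}=\bigoplus_a\Ext^p\bigl(H^a(E),H^{a+j}(E')\bigr)\Longrightarrow\Ext^{p+j}(E,E').
\end{equation}
Its terms vanish unless $0\le p\le2$, so the column $p=1$ survives.

\subsection{Points}

\begin{lemma}\label{lm:points}
Suppose that $X$ and $X'$ are good. For every smooth point $y\in Q'$, there are a smooth point $z\in Q$ and an even integer $n$ with $\Phi(\cO_y)\simeq\cO_z[n]$.
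\end{lemma}

\begin{proof}
We first show that $\Ext^1_X(H,H)\ne0$ for every non-zero $H\in\coh Q$. If $H$ is $0$-dimensional, this follows from $\chi(H,H)=0$. If $H$ is torsion-free, the subspace $\Ext^1_Q(H,H)$ is already non-zero. Indeed, it is dual to $\End H$ when $H$ is locally free. Otherwise the stalk of $H$ at the node has the maximal ideal as a direct summand, and the local $\Ext^1$ is non-zero.

In general let $H_0\subset H$ be the torsion subsheaf and put $H_1=H/H_0$. Then $\Hom(H_0,H_1)=0$ and $\Ext^2_X(H_1,H_0)=\Hom(H_0,\theta H_1)^*=0$. The spectral sequence of this filtration gives Mukai's inequality
\[
 \dim\Ext^1_X(H,H)\ge\dim\Ext^1_X(H_0,H_0)+\dim\Ext^1_X(H_1,H_1)>0 .
\]

Now put $E=\Phi(\cO_y)$. Since $\theta$ moves $y$, one has $\Hom(\theta E,E)=\Hom(E,\theta E)=0$. The first vanishing shows that $t=0$ on $E$, so the sheaves $H^a(E)$ lie in $\coh Q$. The second shows that $\Ext^2(E,E)=0$, so $\Ext^1(E,E)$ is one-dimensional. By \eqref{eq:ss}, only one $H^a(E)$ is non-zero. Since $E$ has class $\delta$, it is an even shift of some $\cO_z$. The point $z$ is moved by $\theta$, so it is not a node.
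\end{proof}

\begin{lemma}\label{lm:curve}
Suppose that $Q$ and $Q'$ are smooth. After an even shift of $\Phi$, there are an isomorphism $h\colon Q'\to Q$ and a line bundle $\cL$ on $Q'$ such that
\[
 \Phi(\cO_y)\simeq\cO_{h(y)},\qquad i^*\circ\Phi\simeq h_*\bigl(i'^*(-)\otimes\cL\bigr).
\]
If $\varphi$ is the identity of $K_0$, then $h$ is an isomorphism of marked surfaces.
\end{lemma}

\begin{proof}
The functor $\Phi\circ i'_*$ is given by a family of objects of $D(X)$ parametrized by $Q'$. By Lemma \ref{lm:points}, after an even shift it is a flat family of point sheaves. It is killed by $t$, so it is a line bundle $\cL$ on the graph of a morphism $h\colon Q'\to Q$. This morphism is injective, hence an isomorphism. Thus $\Phi\circ i'_*\simeq i_*\circ h_*(-\otimes\cL)$, and the formula follows by taking left adjoints.

If $\varphi$ is the identity, applying the formula to $\cO_{X'}$ shows that $\cL$ is trivial. Line bundles and points on $Q$ are determined by their classes in $K_0(Q)$. Hence $h$ matches the data \eqref{eq:restriction} of the two surfaces.
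\end{proof}

\subsection{The generic fibre}
We call a marked surface \emph{generic} if it lies over a generic point of $\cM_m$. Its curve $Q$ is smooth. The first three line bundles and the points in \eqref{eq:restriction} vary independently, so $i^*\colon K_0(X)\to K_0(Q)$ is injective for generic $X$.

\begin{lemma}\label{lm:generic}
Let $X$ and $X'$ be generic.
\begin{enumerate}
\item The map $t$ is not surjective on any non-zero sheaf.
\item An even shift of $\Phi$ sends $\coh X'$ onto $\coh X$.
\item All $\cW$-translates of $f$, $e_j$ and $f-e_1$ are effective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $t$ is surjective on $H$. The chain of surjections $H\to\theta^{-1}H\to\theta^{-2}H\to\cdots$ stabilizes because $H$ is noetherian, so $t$ is bijective on $H$. Then $i^*H=0$, whence $[H]=0$ and $H=0$.

(2) By (1) and the triangle in (R2), an object $E$ and its restriction $i^*E$ have the same top non-zero degree of cohomology. By Lemma \ref{lm:curve}, the shifted functor identifies $D^{\le0}(X')$ with $D^{\le0}(X)$. It therefore identifies the hearts.

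(3) By (R5) and (R6), it is enough to show that no simple root $\alpha$ of any marking of $X$ is effective. Suppose that $\alpha=\sum c_1(M_j)$ with $M_j$ irreducible. Since $\alpha\cdot f\le1$ and $-K\cdot f=2$, no $M_j$ lies in $\coh Q$. Hence $t$ is injective on each $M_j$, with cokernel of length $-K\cdot c_1(M_j)$. These lengths are positive by (1), which contradicts $K\cdot\alpha=0$.
\end{proof}

The lattice argument in the next proof is the classical one of Noether and Nagata \cite{Nag}.

\begin{proposition}\label{pr:weyl}
For arbitrary strict $X$ and $X'$, the isometry $\varphi$ of $\NS$ belongs to $\cW$.
\end{proposition}

\begin{proof}
In the odd case $m=0$, the class $f$ is the only one with square $0$ and canonical degree $-2$. So $\varphi$ fixes $f$ and $K$, and is the identity.

In the even case, Corollary \ref{cr:versal} lets us assume that $X$ and $X'$ are generic. By Lemma \ref{lm:generic} and (R5), every $\cW$-translate
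\[
 D=ns+df-\sum b_je_j
\]
of $\varphi(f)$ is non-negative on $f$, $e_j$ and $f-e_1$. Choose one for which $n=D\cdot f$ is minimal. The simple roots orthogonal to $f$ generate a finite group. Using it, we arrange that
\[
 b_1\ge b_2\ge\dots\ge0,\qquad b_1+b_2\le n,
\]
where $b_j=0$ for $j>m$. Minimality and the reflection in $s-f$ give $d\ge n$. The equations $D^2=0$ and $K\cdot D=-2$ read $\sum b_j^2=2nd$ and $\sum b_j=2n+2d-2$. If $n>0$, then
\begin{align*}
 2nd&\le b_1(b_1-b_2)+b_2\textstyle\sum b_j\\
 &\le(n-b_2)(n-2b_2)+b_2(2n+2d-2)\\
 &=n^2-b_2(n-2b_2)+2b_2(d-1)\ \le\ n^2+n(d-1)\ <\ 2nd,
\end{align*}
which is absurd. Hence $n=0$ and $D=f$.

We may therefore assume that $\varphi(f)=f$. Then $\varphi$ permutes the pairs $\{e_j,f-e_j\}$, which consist of the classes orthogonal to $f$ with square and canonical degree $-1$. Modulo the finite group above, $\varphi$ either fixes all $e_j$, or sends $e_1$ to $f-e_1$ and fixes the others. In the second case $\varphi(K)=K$ gives $2\varphi(s)=2s+f-2e_1$, which is impossible. In the first case it gives $\varphi(s)=s$.
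\end{proof}

\section{Curves of positive canonical degree}\label{sc:positive}

A component $C$ of $Q$ with $C^2\le-3$ does not deform to the generic fibre unless $C=Q$, so Section \ref{sc:general} says nothing about it. It does survive to a point of codimension two, and there we can compute.

\begin{proposition}\label{pr:positive}
Let $C$ be a smooth rational component of $Q$ with $\kappa=K\cdot C>0$. Then $\varphi^{-1}(C)$ is effective on $X'$.
\end{proposition}

\begin{proof}
Effective classes specialize. By Corollary \ref{cr:versal}, Lemma \ref{lm:component} and Proposition \ref{pr:strata}, we may therefore assume that $Q$ is of type $I_2$, and that $Q'$ is integral or of type $I_2$.

Put $E=\Phi^{-1}(\cO_C)$ and $H^a=H^a(E)$. The sheaf $\theta^n\cO_C$ is the line bundle of degree $n\kappa$ on $C$. Serre duality and (R3) give, for $n\ge1$,
\begin{equation}\label{eq:growthE}
 \Ext^{\le0}(\theta^nE,E)=0,\qquad \dim\Ext^1(\theta^nE,E)=n\kappa+O(1).
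\end{equation}
In particular $t=0$ on $E$, so each $H^a$ lies in $\coh Q'$. If $Q'$ were integral, then $C$ would be an integral multiple of $K$. This is impossible, since $C$ and $-K-C$ are both non-zero and effective. Hence $Q'$ has two components $C_1$ and $C_2$, with $C_1\cdot C_2=2$.

Put $\kappa_l=K\cdot C_l$, and let $\mu_{al}$ be the generic rank of $H^a$ along $C_l$. There is a map with $0$-dimensional kernel and cokernel from $H^a$ to a direct sum of line bundles on $C_1$ and $C_2$. The functor $\theta$ raises the degree of a line bundle on $C_l$ by $\kappa_l$, and $0$-dimensional sheaves of bounded length contribute bounded amounts to the spaces below. Hence, as $n\to\infty$,
\begin{align*}
 \dim\Hom(\theta^nH^a,H^b)&=n\sum_l\mu_{al}\mu_{bl}\max(-\kappa_l,0)+O(1),\\
 \dim\Ext^2(\theta^nH^a,H^b)&=n\sum_l\mu_{al}\mu_{bl}\max(\kappa_l,0)+O(1),\\
 \dim\Ext^1(\theta^nH^a,H^b)&=n\sum_l\mu_{al}\mu_{bl}\,|\kappa_l|+O(1).
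\end{align*}
The second line uses Serre duality, and the third holds because the Euler characteristic is independent of $n$.

Now apply \eqref{eq:ss} to $(\theta^nE,E)$ and compare with \eqref{eq:growthE}. The terms $E_2^{1,j}$ vanish for $j<0$, so
\[
 \mu_{al}\mu_{bl}\kappa_l=0\qquad(a\ne b).
\]
It follows that $E_2^{2,-1}$ has bounded dimension. The term $E_2^{0,0}$ injects into it, because $\Hom(\theta^nE,E)=0$. Hence $\mu_{al}=0$ whenever $\kappa_l<0$. Finally, the term $E_2^{1,0}$ gives
\[
 \sum_{a,l}\mu_{al}^2\,\kappa_l\ \le\ \kappa\ =\ K\cdot c_1(E)\ =\ \sum_{a,l}(-1)^a\mu_{al}\,\kappa_l .
\]
So if $\kappa_l>0$ and $\mu_{al}\ne0$, then $\mu_{al}=1$ and $a$ is even.

Write $\varphi^{-1}(C)=c_1(E)=n_1C_1+n_2C_2$. We have shown that $n_l\in\{0,1\}$ whenever $\kappa_l\ne0$. It remains to treat the case where, say, $\kappa_2=0$. Then $n_1=1$ and $\kappa_1=\kappa$, so adjunction gives $C_1^2=C^2$ and $C_2^2=-2$. The equation $(C_1+n_2C_2)^2=C^2$ becomes $4n_2-2n_2^2=0$. Thus $n_2\in\{0,2\}$.
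\end{proof}

\begin{corollary}\label{cr:spherical}
Let $a'$ be a polarization of $X'$ and put $a=\varphi(a')$. If $a$ is negative on some effective class of $X$, then there is a spherical sheaf $M$ of rank zero on $X$ with $a\cdot c_1(M)<0$.
\end{corollary}

\begin{proof}
Choose an irreducible sheaf $M$ such that $D=c_1(M)$ satisfies $a\cdot D<0$. By Proposition \ref{pr:weyl}, the class $a$ lies in the same half of the positive cone as the polarizations of $X$. Since $\NS(X)$ is hyperbolic, this forces $D^2<0$. Note that $\End M=\bfk$, and that $t$ is zero or injective on $M$.

We claim that we may assume that either $\theta M\simeq M$ or $\Hom(M,\theta M)=0$. If $t$ is injective, it embeds $\Hom(M,\theta M)$ in $\End M$, and the claim follows. If $t=0$, we may replace $M$ by $\cO_C$ for a component $C$ of $Q$. Since $-K\cdot a=-K\cdot a'>0$, the curve $Q$ is not integral, and so $C$ is smooth and rational. Proposition \ref{pr:positive} gives $K\cdot C\le0$. The claim follows because $\theta\cO_C$ has degree $K\cdot C$.

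Suppose that $\Hom(M,\theta M)=0$. Then $\Ext^2(M,M)=0$ and $\chi(M,M)=-D^2>0$, so $M$ is exceptional. It therefore deforms to a sheaf on a generic fibre of the family in Corollary \ref{cr:versal}. By Lemma \ref{lm:generic}(2) and specialization, $\varphi^{-1}(D)$ is effective on $X'$. This contradicts $a\cdot D<0$.

Hence $\theta M\simeq M$. Then $K\cdot D=0$, so $D^2$ is even, and $2-\dim\Ext^1(M,M)=-D^2\ge2$. Thus $M$ is spherical.
\end{proof}

\section{Classification of Fourier--Mukai partners}\label{sc:proof}

\subsection{Numerically trivial equivalences}

\begin{proposition}\label{pr:trivial}
Let $X$ and $X'$ be strict marked surfaces. If an equivalence $\Phi\colon D(X')\to D(X)$ induces the identity of $K_0$, then $X$ and $X'$ are isomorphic as marked surfaces.
\end{proposition}

\begin{proof}
Take $R$, $\cX$, $\cX'$ and $\Phi_R$ as in Corollary \ref{cr:versal}, and choose a component of $\Spec R$. Lemma \ref{lm:curve} gives an isomorphism $h$ between the geometric generic fibres of the two marked families. It is defined over a finite extension of the function field of the component. Let $S$ be the normalization of the component in this extension. It is the spectrum of a normal complete local domain with residue field $\bfk$. By Proposition \ref{pr:strata}, both families are good in codimension one on $S$.

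The scheme of isomorphisms from $\cX'_S$ to $\cX_S$ is affine over $S$, and $h$ is a rational section of it. Since $S$ is normal, it suffices to extend $h$ over every point of codimension one. It will then extend over $S$, and its value at the closed point will be the required isomorphism.

We may thus work over a discrete valuation ring over which both families are good, and we may enlarge this ring. Choose a section $y$ of the smooth locus of $Q'$. By Lemma \ref{lm:points}, the special fibre of $\Phi_R(\cO_y)$ is a shift of $\cO_z$ for a smooth point $z$. Hence $\Phi_R(\cO_y)$ is a shift of a flat family of point sheaves, and its generic member is $\cO_{h(y)}$. So $h(y)$ specializes to $z$.

Now $(Q',y)$ and $(Q,h(y))$ are families of stable pointed curves of genus one, and $h$ is an isomorphism of their generic fibres. It extends because $\overline{\cM}_{1,1}$ is separated. The extension matches the sections $x_j$ by continuity. It also matches the line bundles in \eqref{eq:restriction}: the total space is normal and the special fibre is an integral principal divisor, so a line bundle which is trivial on the generic fibre is trivial.
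\end{proof}

\subsection{Proof of Theorem \ref{th:precise}}

We first show that $X'$ is strict. Otherwise $X'$ is commutative, and $\Phi$ transports $t$ to a non-zero section of $\omega_{X'}^{-1}$. If $y$ is a point where this section does not vanish, then $t$ is invertible on $\Phi(\cO_y)$. This gives $i^*\delta=0$, contrary to (R4).

Fix a polarization $a'$ of $X'$ and put $a=\varphi(a')$. Regard $a'$ also as a class on $X$ by means of the markings. By Proposition \ref{pr:weyl}, the number $a'\cdot a$ is a positive integer. Suppose that $a\cdot\alpha<0$ for some simple root $\alpha$. We show that $a'\cdot a$ can be lowered.

If $\alpha$ is not effective on $X$, we change the marking of $X$ by (R6), and put $\beta=\alpha$.

If $\alpha$ is effective, we take the sheaf $M$ of Corollary \ref{cr:spherical}, compose $\Phi$ with the twist along $M$ \cite{ST}, and put $\beta=c_1(M)$. The twist fixes $\delta$ and acts on $\NS(X)$ by $r_\beta$. So $r_\beta\in\cW$ by Proposition \ref{pr:weyl}, and $\beta^\perp$ does not meet the open chamber. A polarization of $X$ lies in this chamber and is positive on $\beta$. Hence $a'\cdot\beta>0$.

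In both cases $a\cdot\beta<0<a'\cdot\beta$, the class $a$ is replaced by $r_\beta(a)$, and
\[
 a'\cdot r_\beta(a)=a'\cdot a+(a\cdot\beta)(a'\cdot\beta)<a'\cdot a .
\]
After finitely many steps, $a$ lies in the closed chamber. It is a $\cW$-translate of the point $a'$ of the open chamber, so $\varphi$ is now the identity of $\NS$.

The class $\varphi[\cO_{X'}]$ has rank one and Euler square $1$. By (R3) it equals $[\cO(D)]$ for some $D$. After a twist as in (R6), we may assume that $\varphi$ fixes $[\cO]$. For a class $w$ of rank zero we then have $\varphi(w)-w\in\bZ\delta$ and $\chi(\cO,\varphi(w)-w)=0$. Hence $\varphi$ is the identity of $K_0$, and Proposition \ref{pr:trivial} applies.

Changes of marking do not change the category $\coh X$, and a spherical twist agrees with its inverse on $K_0$. Undoing the steps above therefore gives $F$ and $T$. \qed

\subsection{Proof of Theorem \ref{th:main}}

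The two surfaces have the same $m$, because $K_0$ has rank $m+4$. If $K^2\ne0$, then the image of $(\theta-1)^2$ on $K_0$ is generated by $K^2\delta$. Hence $\varphi(\delta)=\pm\delta$.

Suppose that $K^2=0$ and that $X'$ is not a Sakai surface. Since $K\cdot Q'=0$, there is a smooth rational component $C$ of $Q'$ with $K\cdot C>0$. Then $\Hom(\theta\cO_C,\cO_C)=0$, so $t$ vanishes on $\Phi(\cO_C)$, and this object has rank zero. Therefore
\[
 (K\cdot C)\,\varphi(\delta)=(\theta-1)[\Phi(\cO_C)]\in\bZ\delta ,
\]
and again $\varphi(\delta)=\pm\delta$. In both cases Theorem \ref{th:precise}, applied to $\Phi$ or to $\Phi[1]$, proves (1).

If $X'$ is a Sakai surface, then $K^2=0$, and $\Lambda$ is the image of $\theta-1$ on each of the two Grothendieck groups. So $v=\varphi^{-1}(\delta)$ is a primitive vector of $\Lambda$. By (R7) there is an equivalence $D(X'_v)\to D(X)$ preserving $\delta$, and Theorem \ref{th:precise} proves (2). \qed

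\medskip

For general parameters the list in Theorem \ref{th:main}(2) has no repetitions, apart from the sign of $v$.

\begin{corollary}
Let $X$ be a Sakai surface whose curve $Q$ is smooth with $j(Q)\ne0,1728$. Suppose that $\det i^*\colon\Lambda\to\Pic^0(Q)$ is injective. Then $v\mapsto X_v$ is a bijection from $\bP^1(\bQ)=\bP(\Lambda\otimes\bQ)$ to the set of noncommutative rational surfaces derived equivalent to $X$, up to equivalence of abelian categories.
\end{corollary}

\begin{proof}
Every $X_v$ is strict by (R4) and (R7). The point class of any partner corresponds to a primitive $v\in\Lambda$, as in the proof above. So Theorem \ref{th:precise} shows that the map is well defined and surjective.

An equivalence $\coh X_v\simeq\coh X_w$ preserves simple objects, and hence $\delta$. By Lemma \ref{lm:curve} and (R7), an automorphism of $Q$ carries $\det i^*v$ to $(\det i^*w)^{\pm1}$. Automorphisms of $Q$ act on $\Pic^0(Q)$ by $\pm1$, so $v=\pm w$.
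\end{proof}

\end{document}
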